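\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\MSO}{\mathbf{MSO}_2}

\title{A short proof of linear kernels for edge deletion\\ to immersion-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\F$ be a finite family of connected graphs, one of which is planar and subcubic. The \textsc{$\F$-Immersion Deletion} problem asks whether $k$ edge deletions suffice to destroy all immersions of members of $\F$ in a given graph. Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna proved that this problem has
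\begin{itemize}
\item a constant-factor approximation algorithm;
\item a kernel with $\Oh(k)$ edges; and
\item immersion obstructions with $\Oh(k)$ edges.
\end{itemize}
We give a short proof of all three results. It uses no tree-cut decompositions. Their place is taken by a greedy procedure that repeatedly deletes a minimum cut between terminals. Both algorithms are deterministic and take time $\Oh(m^2n^3)$ on graphs with $n$ vertices and $m$ edges; the original bounds were $\Oh(m^3n^3\log m)$ and $\Oh(m^4n^3\log m)$.
\end{abstract}

\section{Introduction}

\paragraph*{On minor deletion problems.}
Fomin et al.~\cite{FLMS} studied the problem of deleting $k$ vertices so that no graph of a finite family $\F$ remains as a minor. For families with a planar member they obtained a constant-factor approximation and a polynomial kernel. The degree of the polynomial depends on $\F$, and this is necessary unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$~\cite{GJLS}. A simpler approximation algorithm was later found by Gupta et al.~\cite{GLLMW}. Their framework also covers edge deletion, but there the maximum degree of the input becomes an additional parameter.

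\paragraph*{Immersion problems.}
For immersions, the natural operation is edge deletion. Call a graph \emph{$\F$-free} if it contains no member of $\F$ as an immersion. A \emph{solution} for $G$ is an edge set $F$ such that $G-F$ is $\F$-free, and $\OPT(G)$ is the minimum size of a solution. In \textsc{$\F$-Immersion Deletion} we are given $G$ and a positive integer $k$, and must decide whether $\OPT(G)\le k$.

Giannopoulou et al.~\cite{GPRTW} discovered that this problem behaves better than its minor counterpart. If the graphs in $\F$ are connected and one of them is planar and subcubic, then there is a \emph{linear} kernel. Their proof, the only one we know of, starts from Wollan's theorem~\cite{Wollan} that $\F$-free graphs have bounded tree-cut width.

\paragraph*{Our results.}
We reprove the two main theorems of~\cite{GPRTW}, with smaller running times. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. All hidden constants depend only on $\F$.

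\begin{theorem}[Approximation]\label{thm:apx}
Let $\F$ be a finite family of connected graphs with a planar subcubic member. Given a graph $G$, a solution of size $\Oh(\OPT(G))$ can be computed in time $\Oh(\|G\|^2|G|^3)$.
\end{theorem}

\begin{theorem}[Kernel and obstructions]\label{thm:ker}
Let $\F$ be as in Theorem~\ref{thm:apx}. An instance $(G,k)$ of \textsc{$\F$-Immersion Deletion} can be transformed in time $\Oh(\|G\|^2|G|^3)$ into an equivalent instance $(G',k)$ with $\|G'\|=\Oh(k)$. Moreover, every immersion-minimal graph $G$ with $\OPT(G)>k$ has $\Oh(k)$ edges.
\end{theorem}

Brute force on the kernel then solves the problem in time $2^{\Oh(k)}+\Oh(\|G\|^2|G|^3)$. As explained in~\cite{GPRTW}, the theorems apply to edge deletion to graphs of bounded cutwidth, carving width, or tree-cut width.

\paragraph*{Our techniques.}
The proof in~\cite{GPRTW} first develops a normal form for tree-cut decompositions. It then alternates protrusion replacement with the pruning of ``bouquets'' and ``thetas''. This requires an analysis of how these structures interact, and a way to lift solutions through all the replacements. The resulting approximation algorithm is called repeatedly to build the kernel.

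We start instead from a consequence of Menger's theorem: an $\F$-free graph has no large set of pairwise highly edge-connected vertices. It implies that in any graph $G$, greedily deleting minimum cuts splits a vertex set $S$ into groups of constant size at a cost of $\Oh(|S|+\OPT(G))$ edges (Lemma~\ref{lem:split}). This one lemma does three jobs.
\begin{enumerate}[(i)]
\item It turns a set of \emph{vertices} whose deletion bounds the treewidth into such a set of \emph{edges}. Local search finds the vertex set, and Theorem~\ref{thm:apx} follows without any replacement or lifting.
\item It shows that only $\Oh(\OPT(G))$ vertices have large degree once protrusions are shrunk. The protrusions are easy to find, since by then we know a solution.
\item It divides the shrunk graph into parts, each of which can be trimmed to a size proportional to the number of solution edges incident with it.
\end{enumerate}
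Thus we need neither Wollan's theorem, nor an algorithm or normal form for tree-cut decompositions, nor randomized contractions. Besides Menger's theorem, we cite four classical results (Propositions~\ref{prop:grid}--\ref{prop:wqo}), on which~\cite{GPRTW} also relies in some form.

Several ideas are borrowed. From~\cite{GPRTW} we take edge protrusions, their replacement by immersion-minimal representatives, and the amortized trimming of isomorphic pieces against an approximate solution. The plan of separating a vertex set into small groups and solving the rest exactly is that of Gupta et al.~\cite{GLLMW}, who also use local search and important separators. Important separators are applied to protrusions in~\cite{GPRTW,Wlo}. Greedy splitting goes back to Saran and Vazirani~\cite{SV}, and routing an immersion through one central vertex is a standard device; see~\cite{Wollan}. Deducing finite index from a well-quasi-order adapts an argument of Ehrenfeucht et al.~\cite{EHR} for words.

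\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} states the cited results. Section~\ref{sec:cut} proves the splitting lemma and a standard lemma on treewidth, and Section~\ref{sec:prot} treats protrusions. Sections~\ref{sec:apx}, \ref{sec:ker}, and~\ref{sec:obs} give the approximation, the kernel, and the obstruction bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
Graphs may have parallel edges but no loops. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, let $N(X)$ be the set of their ends outside $X$, and let $N[X]=X\cup N(X)$. An edge is \emph{incident with $X$} if it has at least one end in $X$. We often identify a component with its vertex set. Isolated vertices of the input are discarded, so it satisfies $|G|\le2\|G\|$.

\paragraph*{Immersions.}
A \emph{model} of $G'$ in $G$ maps the vertices of $G'$ injectively to vertices of $G$, and the edges of $G'$ to pairwise edge-disjoint paths joining the images of their ends. If a model exists, then $G'$ is an \emph{immersion} of $G$, written $G'\preceq G$. This relation is transitive.

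An \emph{$r$-rooted graph} has $r$ distinct vertices, its \emph{roots}, labelled $1,\dots,r$. For rooted graphs, $P'\preceq P$ requires a model that sends each root to the root with the same label. The graph $P\oplus Q$ arises from the disjoint union of $P$ and $Q$ by identifying equally labelled roots and keeping all edges. Clearly $P'\preceq P$ and $Q'\preceq Q$ imply $P'\oplus Q'\preceq P\oplus Q$.

From now on $\F$ is fixed as in Theorem~\ref{thm:apx}, and \emph{free} means $\F$-free. We assume that each member of $\F$ has an edge, as otherwise no nonempty graph has a solution. Fix a planar subcubic graph $H\in\F$ and put $h=|H|$. Since the members of $\F$ are connected, a disjoint union of free graphs is free. This gives the following exchange argument.

\begin{lemma}\label{lem:exchange}
Let $X\subseteq V(G)$ and $\delta(X)\subseteq\Delta\subseteq E(G)$. If $G[X]-\Delta$ is free, then every optimum solution contains at most $|\Delta|$ edges of $G[X]$.
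\end{lemma}
\begin{proof}
If $F$ is a solution, then so is $(F\setminus E(G[X]))\cup\Delta$.
\end{proof}

\paragraph*{Cited results.}
The first is the Excluded Grid Theorem.

\begin{proposition}[\cite{RS5}]\label{prop:grid}
The graphs that exclude a fixed planar graph as a minor have bounded treewidth.
\end{proposition}

A graph with the subcubic graph $H$ as a minor contains a subdivision of $H$, and hence an immersion of $H$. So we may fix $w$ such that \emph{every free graph has treewidth less than $w$}.

\begin{proposition}[\cite{ALS,Bod,Cou}]\label{prop:mso}
Fix an integer $t$ and an $\MSO$ formula $\varphi(Z)$. Given a graph of treewidth at most $t$, possibly with distinguished vertex and edge sets, one can in linear time find a smallest set $Z$ satisfying $\varphi$, or report that there is none.
\end{proposition}

Containing a fixed graph or rooted graph as an immersion is expressible in $\MSO$: quantify over the images of the vertices and over disjoint edge sets connecting them. Hence so is freeness. In particular, an optimum solution for a graph of bounded treewidth can be found in linear time.

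Given $X\subseteq V(G)$ and a vertex $y\notin X$, call $K\supseteq X$ a \emph{$q$-region} if every component of $G[K]$ meets $X$, $y\notin N[K]$, and $|N(K)|\le q$. The next statement is the enumeration of important vertex separators, phrased in terms of the sets reachable from $X$.

\begin{proposition}[{\cite{Marx,CLL}; see \cite[Chapter~8]{book}}]\label{prop:imp}
Fix $q$. Given $G$, $X$, and $y$, one can compute in linear time a list of at most $4^q$ $q$-regions such that every $q$-region is contained in one of them.
\end{proposition}

The last is a special case of the well-quasi-ordering theorem for vertex-labelled graphs.

\begin{proposition}[\cite{RS23}]\label{prop:wqo}
For every $r$, the $r$-rooted graphs are well-quasi-ordered by $\preceq$. That is, every infinite sequence of them has an infinite $\preceq$-nondecreasing subsequence.
\end{proposition}

\section{Cutting $\F$-free graphs}\label{sec:cut}

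\subsection{Edge cuts}

Apart from bounded treewidth, we need two structural facts about free graphs. Put $\tau=3h(2w)^3$.

\begin{lemma}\label{lem:star}
Let $G$ be a free graph.
\begin{enumerate}[(a)]
\item Among any $h+1$ vertices, some two can be separated by deleting fewer than $3h$ edges.
\item If $W$ is a set of at most $2w$ vertices, then $G-W$ does not contain $\tau$ disjoint connected subgraphs that each send at least three edges to $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are no distinct vertices $u,v_1,\dots,v_h$ with $3h$ pairwise edge-disjoint walks, three from each $v_i$ to $u$. Otherwise, identify $V(H)$ with $\{v_1,\dots,v_h\}$. As $H$ is subcubic, each of its edges $v_iv_j$ can be given a private walk from $v_i$ and a private walk from $v_j$. Their union contains a $v_i$--$v_j$ path, so $H\preceq G$.

(a) Call the vertices $u,v_1,\dots,v_h$, and join a new vertex $z$ to each $v_i$ by three parallel edges. By the above and Menger's theorem, some cut with fewer than $3h$ edges separates $u$ from $z$. It cannot contain all edges at $z$, so it separates $u$ from some $v_i$.

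(b) Suppose that there are $\tau$ such subgraphs. In the $i$th one, choose three edges to $W$, and let $v_i$ be the median of their ends in a spanning tree. This gives three paths from $v_i$ to $W$, and all $3\tau$ paths are edge-disjoint. By pigeonhole we may assume that for all $i\le 3h$ the paths end in the same triple $(u,y,z)\in W^3$. For each $i\le h$, extend the path from $v_i$ to $y$ through $v_{h+i}$ to $u$, and the path from $v_i$ to $z$ through $v_{2h+i}$ to $u$. We obtain the $3h$ walks excluded above.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Given any graph $G$ and $S\subseteq V(G)$, one can compute in time $\Oh(\|G\|^2|G|^2)$ an edge set $D$ such that every component of $G-D$ contains at most $h$ vertices of $S$, and
\[
|D|\le 2h\cdot\OPT(G)+6h^2|S|.
\]
If $G$ is free, then $|D|\le3h|S|$.
\end{lemma}
\begin{proof}
Call the vertices of $S$ \emph{terminals}, and start with $D=\emptyset$. While some component $C$ of $G-D$ has more than $h$ terminals, add to $D$ a smallest edge set that separates some two terminals in $C$. By minimality, this splits $C$ into exactly two components, both containing terminals.

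Order the terminals arbitrarily, and call the first terminal of a component its \emph{leader}. Leaders remain leaders, and every step creates one new leader. So there are at most $|S|$ steps. Each takes at most $|S|$ maximum flow computations, from one terminal of $C$ to each of the others, which gives the running time. If $G$ is free, then each step adds fewer than $3h$ edges by Lemma~\ref{lem:star}(a), so $|D|\le3h|S|$.

For general $G$, delete an optimum solution and apply the free case to the rest. This shows that there is a set $D^*$ of at most $\OPT(G)+3h|S|$ edges such that every component of $G-D^*$ has at most $h$ terminals. For $v\in S$, let $Z_v$ be the component of $G-D^*$ containing $v$. Consider the step of our algorithm that makes $v$ a leader. The component being split contains $v$ and more than $h$ terminals, so $\delta_G(Z_v)$ separates two of its terminals. The step therefore adds at most $|\delta_G(Z_v)|$ edges. Each edge of $D^*$ lies in $\delta_G(Z_v)$ for at most $2h$ terminals $v$, so
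\[
|D|\le\sum_{v\in S}|\delta_G(Z_v)|\le2h|D^*|.\qedhere
\]
\end{proof}

\subsection{Vertex cuts}

The next lemma is standard (cf.~\cite{FLMS,GLLMW}); we include its proof.

\begin{lemma}\label{lem:lca}
Given a free graph $G$, sets $A,S\subseteq V(G)$, and $p\ge1$, one can compute in quadratic time vertex sets $W_1,\dots,W_\ell$ of size at most $2w$, with $\ell\le2(|A|+|S|/p)$, whose union $U$ contains $A$ and has the following property. For every component $K$ of $G-U$, we have $|K\cap S|\le p$, and $N(K)$ is empty or contained in some $W_i$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition with bags of size at most $w$. For each $a\in A$, mark a node whose bag contains $a$. Then, as long as possible, mark a lowest node whose subtree holds more than $p$ vertices of $S$ that are not yet discarded, and discard these vertices. So far at most $|A|+|S|/p$ nodes are marked. Closing the marked set under least common ancestors at most doubles it. For each marked node $i$, let $W_i$ be the union of its bag and the bag of its nearest marked proper ancestor, if there is one.

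The nodes whose bags meet $K$ form a subtree with no marked node; let $t$ be its top node. If $|K\cap S|>p$, then some vertex of $K$ gets discarded. The first time this happens, the node being marked is a proper ancestor of $t$, although $t$ is eligible. This is a contradiction.

Finally, consider the maximal unmarked subtree containing $t$. Every vertex of $N(K)$ lies in the bag of a marked node adjacent to this subtree. By the closure, there is at most one such node below the subtree, besides the one above it. The claim on $N(K)$ follows.
\end{proof}

\section{Protrusions}\label{sec:prot}

Following~\cite{GPRTW}, a \emph{$b$-protrusion} is a set $X\subseteq V(G)$ such that $|\delta(X)|\le b$ and $G[X]$ is free. We regard $G[X]$ as a rooted graph $P$ whose roots are the ends of $\delta(X)$ in $X$. Then $G=P\oplus Q$, where $Q$ consists of the roots, the vertices outside $X$, and the edges outside $P$. To \emph{replace} $P$ by $P'$ is to pass to $P'\oplus Q$.

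\begin{lemma}\label{lem:replace}
For every $b$ there are a constant $c(b)\ge b$ and a linear-time algorithm with the following behaviour. Given $G$ and a $b$-protrusion $X$ incident with more than $c(b)$ edges, it replaces $P=G[X]$ by some $P'\preceq P$ with fewer edges, without changing $\OPT$.
\end{lemma}
\begin{proof}
Two $r$-rooted graphs $P,P'$ have the same \emph{type} if, for every $r$-rooted $Q$, the graph $P\oplus Q$ is free exactly when $P'\oplus Q$ is. There are finitely many types for each $r$. Otherwise Proposition~\ref{prop:wqo} gives a sequence $P_1\preceq P_2\preceq\cdots$ with distinct types. For each $i$ there is then a $Q_i$ such that $P_i\oplus Q_i$ is free and $P_{i+1}\oplus Q_i$ is not. By the same proposition, $Q_i\preceq Q_j$ for some $i<j$. But then $P_{i+1}\oplus Q_i\preceq P_j\oplus Q_j$, a contradiction.

Define the \emph{signature} of a rooted graph $P$ as
\[
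\bigl\{(|L|,\text{ type of }P-L)\ :\ L\subseteq E(P),\ |L|\le b\bigr\}.
\]
Graphs with at most $b$ roots have finitely many signatures. By Proposition~\ref{prop:wqo}, each signature has finitely many $\preceq$-minimal representatives up to isomorphism. Store all of them in a table, and let $c(b)$ be $b$ plus the largest number of edges of an entry.

The given $P$ has more edges than any entry, and some entry $P'\preceq P$ has the same signature as $P$. We can find it by Proposition~\ref{prop:mso}, since $P$ has bounded treewidth. Indeed, finitely many fixed graphs $Q$ distinguish all types, so having a given type, and hence a given signature, is an $\MSO$ property.

Now let $G=P\oplus Q$. By Lemma~\ref{lem:exchange} with $\Delta=\delta(X)$, an optimum solution for $G$ meets $E(P)$ in a set $L$ of size at most $b$. There is $L'\subseteq E(P')$ of the same size such that $P'-L'$ has the type of $P-L$. Exchanging $L$ for $L'$ gives a solution for $P'\oplus Q$, so $\OPT(P'\oplus Q)\le\OPT(G)$. As $P'$ is free, $V(P')$ is a $b$-protrusion of $P'\oplus Q$, and the reverse inequality follows in the same way.
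\end{proof}

\section{Constant-factor approximation}\label{sec:apx}

We first delete vertices instead of edges. The algorithms of~\cite{FLMS,GLLMW} would also provide a suitable vertex set, but a direct local search suffices.

\begin{lemma}\label{lem:vertices}
Given a graph $G$, one can compute in time $\Oh(\|G\|\cdot|G|^4)$ a set $S$ of $\Oh(\OPT(G))$ vertices such that $G-S$ is free.
\end{lemma}
\begin{proof}
Put $\gamma=2w+2w\tau+8w^2$ and $p=4\gamma$. We maintain a set $S$ such that $G-S$ is free, starting from $S=V(G)$. Call $K\subseteq V(G)$ \emph{improving} if $G[K]$ is free and $|N(K)|<|K\cap S|$. In that case $(S\setminus K)\cup N(K)$ is smaller than $S$, and deleting it leaves a disjoint union of free graphs, so it can take the place of $S$. An improving set $K$ is \emph{small} if $G[K]$ has at most three components and $|K\cap S|\le3p$.

\emph{The search.} We show how to find some improving set whenever a small one exists. Form $G^+$ by joining a new vertex $y$ to each vertex of $S$ by a new path of length two. A set $K\subseteq V(G)$ has exactly $|N_G(K)|+|K\cap S|$ neighbors in $G^+$. So a small improving set is a $6p$-region of $G^+$ for some $X\subseteq V(G)$ with $|X|\le3$. Try all such $X$, and all regions $R\subseteq V(G)$ listed by Proposition~\ref{prop:imp}.

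The graph $G[N_G[R]]$ has treewidth less than $w+6p$, because deleting $N_G(R)$ and $R\cap S$ from it leaves a subgraph of $G-S$. As $|R\cap S|\le6p$, being an improving subset of $R$ is an $\MSO$ property in this graph. So Proposition~\ref{prop:mso} finds such a subset if there is one. The whole search takes time $\Oh(\|G\|\cdot|G|^3)$. We repeat it until it fails, which happens after at most $|G|$ improvements.

\emph{The size of $S$.} Now there is no small improving set. Let $F^*$ be an optimum solution and $A$ the set of ends of its edges. Apply Lemma~\ref{lem:lca} to $G-F^*$, $A$, $S$, and $p$. Since $A\subseteq U$, the components of $G-U$ and their neighborhoods are the same as in $G-F^*$. In particular each component $K$ is free and has $|K\cap S|\le p$. It is not improving, so $|K\cap S|\le|N(K)|$. Thus components with empty neighborhood avoid $S$. For each $i$, we count the vertices of $S$ in $W_i$ and in the components $K$ with $\emptyset\ne N(K)\subseteq W_i$.
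\begin{itemize}
\item The set $W_i$ contains at most $2w$ of them.
\item By Lemma~\ref{lem:star}(b) in $G-F^*$, fewer than $\tau$ of these components have three or more neighbors. Each contains at most $2w$ vertices of $S$.
\item The other components have at most $4w^2$ distinct neighborhoods, each of size at most two. Those with a given neighborhood contain at most two vertices of $S$ in total, since otherwise at most three of them would form a small improving set.
\end{itemize}
Hence $|S|\le\gamma\ell\le4\gamma\cdot\OPT(G)+|S|/2$, that is, $|S|\le8\gamma\cdot\OPT(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Compute $S$ by Lemma~\ref{lem:vertices}, and then $D$ by Lemma~\ref{lem:split}. Thus $|D|=\Oh(\OPT(G))$. Each component of $G-D$ becomes free after deleting at most $h$ vertices, so $G-D$ has treewidth less than $w+h$. Compute an optimum solution $F_0$ for $G-D$ by Proposition~\ref{prop:mso}, and return $D\cup F_0$. Since $|F_0|\le\OPT(G)$, this solution has size $\Oh(\OPT(G))$. As $|G|\le2\|G\|$, the total time is $\Oh(\|G\|^2|G|^3)$.
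\end{proof}

\section{Linear kernel}\label{sec:ker}

We reduce the graph in two steps, guided by a solution $F$. The first step leaves $\Oh(|F|)$ vertices with pieces of constant size attached to them. The second discards all but $\Oh(|F|)$ of the pieces. With $c(\cdot)$ as in Lemma~\ref{lem:replace}, put
\[
b_1=12h^2,\qquad c_1=c(b_1),\qquad b_2=2\tau c_1,\qquad c_2=c(b_2).
\]

\begin{lemma}\label{lem:shrink}
Given a graph $G$ and a solution $F$, one can compute in quadratic time a graph $G'\preceq G$ and a set $U$ of $\Oh(|F|)$ of its vertices such that $\OPT(G')=\OPT(G)$, the set $F$ is a solution for $G'$, and every component of $G'-U$ is incident with at most $c_2$ edges of $G'$.
\end{lemma}
\begin{proof}
Let $A$ be the set of ends of the edges of $F$. Suppose that, for some $i\in\{1,2\}$,
\begin{equation}\label{eq:rule}
\text{there is a set $X\subseteq V(G)\setminus A$ with $|\delta(X)|\le b_i$ that is incident with more than $c_i$ edges.}
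\end{equation}
No edge of $F$ is incident with $X$. So $X$ is a $b_i$-protrusion, and such a set can be found by applying Proposition~\ref{prop:mso} to $G-F$. Shrink it by Lemma~\ref{lem:replace}. This turns $G$ and $G-F$ into immersions of themselves, so $F$ remains a solution. After at most $\|G\|$ rounds, \eqref{eq:rule} fails for both values of $i$. We keep the name $G$ for the resulting graph, and construct $U$.

\emph{Few vertices have large degree.} Let $Y$ be the set of vertices of degree greater than $c_1$. Lemma~\ref{lem:split}, applied to $G-F$ and $Y$, gives a set $D$ of at most $3h|Y|$ edges such that every component of $G-F-D$ has at most $h$ vertices of $Y$. If such a component $Z$ meets $Y$ but not $A$, then $\delta(Z)\subseteq D$, and $|\delta(Z)|>b_1$ because \eqref{eq:rule} fails. There are thus at most $2|D|/b_1\le|Y|/(2h)$ components of this kind. Hence $|Y|\le h|A|+|Y|/2$, and $|Y|\le2h|A|$.

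\emph{The pieces are small.} Apply Lemma~\ref{lem:lca} to $G-F$, with $A\cup Y$ in place of $A$ and with $S=\emptyset$. We get a set $U\supseteq A\cup Y$ of size $\Oh(|F|)$ such that every component $K$ of $G-U$ has $|N(K)|\le2w$.

Root a spanning tree of $K$. Repeatedly remove a lowest vertex, together with its remaining descendants, such that the removed subtree sends at least three edges to $N(K)$. The top vertex of this subtree has degree at most $c_1$ in $G$, and the subtree of each of its children sends at most two edges to $N(K)$. So each removed subtree sends at most $2c_1$ edges to $N(K)$. By Lemma~\ref{lem:star}(b) in $G-F$, fewer than $\tau$ subtrees are removed. What remains sends at most two edges to $N(K)$, so $|\delta(K)|\le2c_1(\tau-1)+2\le b_2$. Since \eqref{eq:rule} fails, $K$ is incident with at most $c_2$ edges.
\end{proof}

\begin{lemma}\label{lem:trim}
Suppose we are given a graph $G$, a solution $F$, and a vertex set $U$ such that every component of $G-U$ is incident with at most $c_2$ edges. Then a subgraph $G'$ with $\OPT(G')=\OPT(G)$ and $\|G'\|=\Oh(|F|+|U|)$ can be computed in time $\Oh(\|G\|^2|G|^2)$.
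\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} to $G-F$ and $U$, and add the at most $3h|U|$ resulting edges to $F$. Now every component $C$ of $G-F$ has at most $h$ vertices of $U$. Let $\Delta_C$ be the set of edges of $F$ incident with $C$, so that $\sum_C|\Delta_C|\le2|F|$. If $\Delta_C=\emptyset$, then $C$ is a free component of $G$, and we delete it.

A \emph{bridge} is a subgraph formed by a single edge of $G[U]$, or by all edges incident with one component of $G-U$. The bridges are connected, partition $E(G)$, and have at most $c_2$ edges each. At most $|F|$ of them contain an edge of $F$. Every other bridge lies in some component $C$ of $G-F$. Two bridges in $C$ are \emph{twins} if they contain the same vertices of $U$, and some isomorphism between them fixes these vertices. Since $|C\cap U|\le h$, the bridges in $C$ form $\Oh(1)$ classes of twins.

Put $d=(h+1)\max_{J\in\F}\|J\|$. In each class in $C$ with more than $d+|\Delta_C|$ members, keep $d+|\Delta_C|$ members and delete the edges of the others. Call the result $G'$. Comparing all pairs of bridges takes time $\Oh(\|G\|^2)$. As every $\Delta_C$ is nonempty,
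\[
\|G'\|\le c_2|F|+\sum_C\Oh(d+|\Delta_C|)=\Oh(|F|).
\]

Clearly $\OPT(G')\le\OPT(G)$. Conversely, let $F'$ be an optimum solution for $G'$. By Lemma~\ref{lem:exchange}, applied in $G'$ to $V(C)$ and $\Delta_C$, it contains at most $|\Delta_C|$ edges of $C$. So each trimmed class has at least $d$ \emph{intact} members, that is, members that were kept and avoid $F'$.

Suppose that $G-F'$ contains a model of some $J\in\F$. The members of one class attach to the rest of $G$ at the same set of at most $h$ vertices. These vertices cut any path into at most $h+1$ subpaths, each using edges of at most one member. So the model uses at most $d$ members of each class. We can therefore exchange every deleted member that it uses for a different intact twin that it does not use. This gives a model of $J$ in $G'-F'$, a contradiction. Hence $F'$ is a solution for $G$.
\end{proof}

Applying Theorem~\ref{thm:apx}, Lemma~\ref{lem:shrink}, and Lemma~\ref{lem:trim} once each, and discarding isolated vertices, we obtain the following.

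\begin{theorem}\label{thm:reduce}
Given a graph $G$, one can compute in time $\Oh(\|G\|^2|G|^3)$ a graph $G'\preceq G$ with $\OPT(G')=\OPT(G)$ and $\|G'\|\le c_\F\cdot\OPT(G)$, where $c_\F$ depends only on $\F$.
\end{theorem}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:ker}]
Compute $G'$ by Theorem~\ref{thm:reduce}. If $\|G'\|\le c_\F k$, output $(G',k)$. Otherwise $\OPT(G)>k$, and we output the no-instance formed by $k+1$ disjoint copies of $H$ and the parameter~$k$.
\end{proof}

\section{The size of the obstructions}\label{sec:obs}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:ker}]
Let $G$ be immersion-minimal with $\OPT(G)>k$. Deleting an edge lowers $\OPT$ by at most one, so $\OPT(G)=k+1$. Theorem~\ref{thm:reduce} gives $G'\preceq G$ with $\OPT(G')=k+1$ and $\|G'\|\le c_\F(k+1)$. By minimality $G'$ is isomorphic to $G$, so $\|G\|\le2c_\F k$.
\end{proof}

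\section{Conclusions}

The results of~\cite{GPRTW} need less structure than tree-cut decompositions provide: bounded treewidth and the two elementary facts of Lemma~\ref{lem:star} suffice. Because our approximation algorithm replaces no protrusions, its ratio is also explicit. It is at most $1+2h+48h^2\gamma$, with $\gamma$ as in the proof of Lemma~\ref{lem:vertices}. By the polynomial Excluded Grid Theorem~\cite{CC}, this is polynomial in the size of $H$, whatever the other members of $\F$ are.

In contrast, our proof gives no explicit value for $c_\F$. Like the obstruction bound of~\cite{GPRTW}, this constant comes from Proposition~\ref{prop:wqo}. We have also kept the assumption that the members of $\F$ are connected, on which Lemma~\ref{lem:exchange} depends. Sharma and W{\l}odarczyk~\cite{SW} recently removed the corresponding assumption from linear kernels for minor deletion on sparse classes. It would be interesting to know whether their method can be combined with the present proof.

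\end{document}
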